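\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Time}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{ACIM instability at a fixed turning point:\\ a short proof by weighted variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'alint and Kom\'alovics described the absolutely continuous invariant measures (ACIMs) of piecewise expanding maps that approach a map with a fixed turning point. The limit is a Dirac mass, the ACIM of the limit map, or a convex combination of the two. We give a short proof, in which variation is weighted by the square root of the distance to the shrinking almost invariant interval. The same estimates give their theorems on the limiting jump Markov process and on the diffusion coefficient. No conjugation, spectral perturbation theory or growth lemma is needed. In the borderline case the original statement omits a curvature term. We supply this term and show by an example that it is necessary.
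\end{abstract}

\section*{Introduction}

Let $T_\eps\to T$ be piecewise expanding interval maps with unique ACIMs $\mu_\eps$ and $\mu$. Keller \cite{K} showed with his W-shaped maps that $\mu_\eps$ can collapse onto a fixed turning point $a$ of $T$. Families for which only part of the mass collapses were found in \cite{EM,LGBPE}. For a piecewise linear family, Li \cite{Li} showed that the type of the limit is decided by the harmonic mean of the two slopes at $a$. A related stability criterion is given in \cite{EG}.

B\'alint and Kom\'alovics \cite{BK} treat general nonlinear families as metastable systems, in the spirit of \cite{GHW,DW}. One state is a small interval $\B$ near $a$, the \emph{box}, and the other is its complement. To find the limit of $\mu_\eps$, they enlarge the box by a conjugation, follow the escaping mass through about $|\log\eps|$ auxiliary intervals, prove a uniform Lasota--Yorke inequality, and apply the perturbation theory of \cite{KL} to an open system. With a further growth lemma they obtain a limiting jump process and the asymptotics of the diffusion coefficient. We know of no other proof in this generality.

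We work directly with the equation of the invariant density $\phi_\eps$. Near the box, $T_\eps$ multiplies the distance to $\B$ by about $|T_\eps'|$, and the transfer operator divides variation by $|T_\eps'|$. Variation weighted by $\dist(\cdot,\B)^{1/2}$ is therefore contracted there in a single step. We show that the weighted variation of $\phi_\eps$ stays bounded. In particular $\phi_\eps\le C\dist(\cdot,\B)^{-1/2}$ outside the box, which gives compactness in $L^1$. Equating the flows into and out of the box then identifies the limit.

Several ingredients are borrowed. Compactness combined with the balance of flows is the scheme of Gonz\'alez-Tokman, Hunt and Wright \cite{GHW}, who also control the jumps of the density along critical orbits, following \cite{Ba}. The flatness of the density in the box, and the regularization of escaping mass by the repelling fixed point, are observations of \cite{BK}. Our weight expresses the second of these in one inequality. For the two dynamical theorems we use resolvent and Poisson equations, as is done for metastable Markov processes in \cite{LMS,Seo} and for random maps in \cite{MV}.

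The statement of \cite[Theorem 1]{BK} needs a correction. When the harmonic mean of the limiting slopes is exactly $2$, its case (I) and the explicit formula in its case (III) can fail. Theorem \ref{t1} below determines the asymptotics of $\mu_\eps$ for every family satisfying the hypotheses of that theorem, and Remark \ref{rem} lists the differences.

Sections \ref{s1} and \ref{s2} contain the assumptions and results. Section \ref{s3} proves three lemmas, from which Sections \ref{s4}--\ref{s6} deduce the three theorems. Section \ref{s7} gives the counterexample to the uncorrected statement, and Section \ref{s8} concludes.

Throughout, $\eps$ is small and limits are taken as $\eps\to0$. The constants $C$ and those implied by $O(\cdot)$ do not depend on $\eps$. We write $|A|$ for Lebesgue measure, $t^+=\max\{t,0\}$, and $x\sim y$ for $x=(1+o(1))y$.

\section{Assumptions}\label{s1}

We keep the conditions of \cite{BK} and their numbering.

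\subsection*{The limit map}
\begin{enumerate}[label=(C\arabic*),start=0]
\item Finitely many \emph{critical points}, including $0$ and $1$, divide $I=[0,1]$ into intervals. On each of them $T:I\to I$ has a $C^2$ extension to a neighborhood of the closure, and $\inf|T'|>1$. The map has a unique ACIM $\mu=\phi\,dx$, which is mixing.
\item $T$ is continuous at an interior critical point $a$, $T(a)=a$, and $T'(a-)$, $T'(a+)$ have opposite signs. After a reflection of $I$ if necessary, $s_-=T'(a-)$ and $s_+=-T'(a+)$ are positive.
\item No critical point other than $a$ is mapped to $a$ by an iterate of $T$.
\item $\phi$ is positive at $a$.
\item No interior critical point other than $a$ is periodic.
\end{enumerate}
As in \cite{GHW}, both one-sided limits at a critical point count as its images. By (C2), the finite set $H=T^{-1}\{a\}\setminus\{a\}$ contains no critical point.

\subsection*{The perturbation}
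\begin{enumerate}[label=(C\arabic*),start=5]
\item The critical points $c_\eps$ of $T_\eps:I\to I$ correspond to the critical points $c$ of $T=T_0$, and $c_\eps\to c$. The branches, extended to fixed neighborhoods, converge in $C^2$. Each $T_\eps$ has a unique ACIM $\mu_\eps=\phi_\eps\,dx$, which is mixing.
\item For $\eps>0$, $T_\eps$ is continuous at $a_\eps$ and $v=T_\eps(a_\eps)>a_\eps$.
\end{enumerate}
The branch to the left of $a_\eps$ has a fixed point $a_1$, which has a preimage $a_2$ on the branch to the right. Both tend to $a$. Suppressing $\eps$, we set
\[
\B=[a_1,a_2],\qquad E=I\setminus\B,\qquad b=|\B|,\qquad e=(v-a_2)^+ .
\]
The box $\B$ is invariant if $e=0$. If $e>0$, we say that it \emph{leaks}.

\section{Results}\label{s2}

\subsection{Limit measure}

\begin{definition}
The holes are $H_0=E\cap T_\eps^{-1}\B$ and $H_1=\B\cap T_\eps^{-1}E$. Let $m_\B$ be normalized Lebesgue measure on $\B$, and put
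\[
p=m_\B(H_1),\qquad \alpha_\eps=\frac{p}{p+\mu(H_0)},\qquad
l.h.r.=\lim_{\eps\to0}\frac{p}{\mu(H_0)}\in[0,\infty],
\]
the last whenever the limit exists.
\end{definition}

We shall see that $\phi$ is continuous at the points of $H$. Define
\[
\frac1{h_\eps}=\frac1{|T_\eps'(a_\eps-)|}+\frac1{|T_\eps'(a_\eps+)|},\qquad
\chi=-\frac{T''(a-)}{2s_-^3}-\frac{T''(a+)}{2s_+^3},\qquad
\kappa=\sum_{x\in H}\frac{\phi(x)}{|T'(x)|}.
\]
When the finite limits $c_\pm=\lim\eps^{-1}(T_\eps'(a_\eps\pm)-T'(a\pm))$ and $c_a=\lim\eps^{-1}(v-a_\eps)$ exist, put also
\begin{equation}\label{rates}
b_*=\frac{c_a(s_-+s_+)}{s_+(s_--1)},\qquad
\beta_0=\kappa b_*,\qquad
\beta_1=\Big(\frac{c_-}{s_-^2}-\frac{c_+}{s_+^2}+\chi b_*\Big)^+ .
\end{equation}

\begin{theorem}\label{t1}
Under (C0)--(C6),
\begin{equation}\label{main}
\|\phi_\eps1_E-\alpha_\eps\phi\|_1\to0 .
\end{equation}
Moreover:
\begin{enumerate}[label=(\Roman*)]
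\item If $h_\eps\le1$ for all $\eps>0$, and either $h_0<1$ or $\chi\le0$, then $\mu_\eps\to\delta_a$ weakly.
\item If $h_0>1$, then $\phi_\eps\to\phi$ in $L^1$.
\item If $h_0=1$ and the $l.h.r.$ exists, then $\mu_\eps\to\alpha\mu+(1-\alpha)\delta_a$ weakly, where $\alpha/(1-\alpha)=l.h.r.$ If $h_0=1$ and $c_\pm,c_a$ exist, then
\[
b/\eps\to b_*,\qquad \mu(H_0)/\eps\to\beta_0,\qquad p/\eps\to\beta_1,
\]
so that $l.h.r.=\beta_1/\beta_0$ unless both rates vanish.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
In \cite{BK}, case (I) is stated without the proviso on $h_0$ or $\chi$, and $\beta_1$ is given as $|c_-|s_-^{-2}+|c_+|s_+^{-2}$. This agrees with \eqref{rates} when $\chi=0$ and $c_-\ge0\ge c_+$. Section \ref{s7} shows that both assertions fail in general. For $h_0=1$, formulas \eqref{main} and \eqref{p} give the exact criterion: $\mu_\eps\to\delta_a$ if and only if $\limsup\,(1-h_\eps^{-1})/b\le-\chi$.
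\end{remark}

\subsection{Jump Markov process}

\begin{enumerate}[label=(C\arabic*),start=7]
\item $h_0=1$, the limits $c_\pm$ and $c_a>0$ exist, and the box leaks for all small $\eps>0$.
\end{enumerate}
In \cite{BK} leaking is expressed by $h_\eps>1$, which is equivalent to it for affine branches. It always follows from $\beta_1>0$, and positive rates are assumed in \cite[Section 3.3]{BK}.

Let $\mathbb P^j$ be the law of the Markov process on $\{0,1\}$ that starts at $j$ and leaves state $i$ at rate $\beta_i$. Its stationary law is $(\pi_0,\pi_1)=(\beta_1,\beta_0)/(\beta_0+\beta_1)$. Denote its holding times by $\Time_1,\Time_2,\dots$ Let $\Time_1^\eps,\Time_2^\eps,\dots$ be the lengths of the successive sojourns of a $T_\eps$-orbit in $E$ (state $0$) and $\B$ (state $1$). In both processes the states alternate, so only the times have to be compared.

\begin{theorem}\label{t2}
Assume (C0)--(C7), and let $\nu_0=\mu$, $\nu_1=m_\B$. For $j\in\{0,1\}$ and $n\ge1$,
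\[
\nu_j(\eps\Time_k^\eps\in\Delta_k\text{ for all }k\le n)\to
\mathbb P^j(\Time_k\in\Delta_k\text{ for all }k\le n),
\]
uniformly over intervals $\Delta_k$ contained in a fixed bounded set.
\end{theorem}

Let $D^\eps(X)$ be the variance in the central limit theorem for an observable $X$ of $(T_\eps,\mu_\eps)$.

\begin{theorem}\label{t3}
Assume (C0)--(C7). If $X\in BV$ is continuous at $a$, then
\[
\eps D^\eps(X)\to\frac{2\beta_0\beta_1}{(\beta_0+\beta_1)^3}\,\big(X(a)-\mu(X)\big)^2 .
\]
\end{theorem}

The limit is the diffusion coefficient of the Markov process for the observable with values $\mu(X)$ at $0$ and $X(a)$ at $1$.

\section{The tools}\label{s3}

\subsection{A single map}

Functions on $I$ are extended by zero to $\mathbb R$. For $f\in BV$, the distributional derivative $Df$ is a finite measure carried by $I$, and $\var f=|Df|(I)$. We quote two classical facts about one piecewise $C^2$ expanding map and its transfer operator $\LL$. No uniformity in the map is required.
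\begin{enumerate}[label=(F\arabic*)]
\item There are $A>0$ and $\xi<1$ such that $\var\LL^nf\le A\xi^n\var f+A\|f\|_1$ for all $n$ and $f\in BV$. An ACIM exists, and every invariant density is in $BV$ \cite{LY}.
\item If every iterate has a unique ACIM, then the ACIM is mixing. If the ACIM $\varphi\,dx$ is unique and mixing, then $\LL^nf\to0$ exponentially in $BV$ for $f\in BV$ with $\int f=0$. In that case the central limit variance of a centered $X\in BV$ is $2\sum_{n\ge0}\int X\LL^n(X\varphi)-\int X^2\varphi$ \cite{HK}.
\end{enumerate}

From now on $\LL$ is the transfer operator of $T_\eps$. Fix $\lambda>1$ and $K$ such that $|T_\eps'|\ge\lambda$ and $|T_\eps''|\le K$ for small $\eps\ge0$. In a push-forward $(T_\eps)_*$, any mass at the interior critical points is discarded. The first lemma is the usual Lasota--Yorke computation, written as an inequality between measures.

\begin{lemma}\label{l1}
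For $f\in BV$, with the sum taken over the interior critical points of $T_\eps$,
\[
|D\LL f|\le (T_\eps)_*\Big(\frac{|Df|}{|T_\eps'|}+K|f|\,dx\Big)
+\sum_{c_\eps,\pm}|f(c_\eps\pm)|\,\delta_{T_\eps(c_\eps\pm)} .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the extension of the branch on an interval $J$. For $\psi\in C_c^1(\mathbb R)$, integration by parts gives
\[
\int_J(\psi'\circ\tau)f\,dx=-\int\frac{\psi\circ\tau}{\tau'}\,dD(f1_J)+\int_J(\psi\circ\tau)\frac{\tau''}{(\tau')^2}f\,dx .
\]
Inside $J$, and at $0$ or $1$ if these are endpoints of $J$, the measure $D(f1_J)$ equals $Df$. At an interior critical endpoint it has an atom of size $|f(c_\eps\pm)|$. Summed over the branches, the left side is $\int\psi'\LL f$, and the lemma follows.
\end{proof}

Apply this to $\eps=0$ and $f=\phi$. By (C2) the finite sets $T^{-k}H$ contain no critical point, so $|D\phi|(H)\le\lambda^{-k}|D\phi|(T^{-k}H)\le\lambda^{-k}\var\phi$ for all $k$. Thus $\phi$ is continuous at the points of $H$. Invariance of $\phi$ also gives
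\[
\phi(a+)=\kappa,\qquad \phi(a-)=\kappa+\phi(a-)/s_-+\phi(a+)/s_+ ,
\]
so (C3), read for either one-sided limit, says that $\kappa>0$.

By (C2) and (C5), no critical value of $T_\eps$ other than $v$ is near $a$. The two branches at $a_\eps$ send points of $E$ to the left of $a_1$. Hence $H_0$ consists of one interval for each $x\in H$, which shrinks to $x$ and has length $\sim b/|T'(x)|$. In particular,
\begin{equation}\label{H0}
\mu(H_0)\sim\kappa b .
\end{equation}

\subsection{The weighted variation}

Fix $r\in(0,1)$ so small that $\theta=\sqrt{(1+Kr)/\lambda}<1$ and that $[a-2r,a+2r]$ contains no point of $H$ and no critical point of $T$ except $a$. Define
\[
w(x)=\min\{\dist(x,\B),r\}^{1/2},\qquad N(f)=\int w\,d|Df|,\qquad V(f)=|Df|(\inte\B).
\]
Then $N(f)$ depends only on $f|_E$, and $V(f)$ only on $f|_\B$. Since $w$ is monotone on each side of $\B$ and $f$ vanishes outside $I$,
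\begin{equation}\label{sup}
w|f|\le N(f)\ \text{ on }E,\qquad |f-m_\B(f)|\le V(f)\ \text{ on }\B .
\end{equation}
The second bound gives
\begin{equation}\label{H1}
\int_{H_1}f=p\int_\B f+O(pbV(f)).
\end{equation}

The key property of the weight is
\begin{equation}\label{weight}
w(T_\eps x)\le\theta\,|T_\eps'(x)|\,w(x),\qquad x\in E .
\end{equation}
If $\dist(x,\B)\ge r$, this holds because $w(x)$ is maximal and $\theta\lambda\ge1$. Otherwise $x$ lies on the same branch as the nearest endpoint of $\B$, and that endpoint is mapped to $a_1\in\B$. The mean value theorem then gives
\[
w(T_\eps x)^2\le(1+Kr)|T_\eps'(x)|\,w(x)^2\le\theta^2|T_\eps'(x)|^2w(x)^2 .
\]

\subsection{Estimates inside and outside the box}

We study the equation $zf=\LL f+g$ separately on $\B$ and on $E$. Here $f,g\in BV$ and $z\ge1$ depend on $\eps$, which runs through a sequence tending to $0$. Theorem \ref{t1} needs only $z=1$ and $g=0$.

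\begin{lemma}\label{l2}
If the box leaks and $zf=\LL f+g$ on $\B$, then $V(f)\le C(N(f)+\|f\|_1+V(g))$.
\end{lemma}

\begin{proof}
The interior of $\B$ contains no critical value, and its preimage lies in $\inte\B\cup H_0$. Since $w=\sqrt r$ on $H_0$, Lemma \ref{l1} gives
$V(f)\le\lambda^{-1}\big(V(f)+N(f)/\sqrt r\big)+K\|f\|_1+V(g)$.
\end{proof}

The influence of the box on its complement is measured by
\[
S(f)=\sqrt e\,\big(|m_\B(f)|+V(f)\big).
\]

\begin{lemma}\label{l3}
Suppose that $zf=\LL f+g$ on $E$, with $z\to1$, $\|f\|_1=O(1)$ and $N(g)\to0$.
\begin{enumerate}[label=(\alph*)]
\item $N(f)=O(1+S(f))$.
\item If $S(f)=O(1)$ and $q=\int_Ef$, then $\|f1_E-q\phi\|_1\to0$ and $\int_{H_0}f=\kappa bq+o(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=w|Df|$, and let $\mathcal C$ be the set of interior critical points of $T$ other than $a$. Multiply the inequality of Lemma \ref{l1} by $w\le1$ and use \eqref{weight} to get
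\begin{equation}\label{rho}
\rho\le(T_\eps)_*\big(\theta\rho+Cw|f|\,dx\big)
+\sum_{c\in\mathcal C,\pm}|f(c_\eps\pm)|\,\delta_{T_\eps(c_\eps\pm)}+\eta+w|Dg| .
\end{equation}
Here $\eta$ collects the contributions from points of $\B$, including $a_\eps$. On $\B$, the function $w\circ T_\eps$ is at most $\sqrt e$ and vanishes outside $H_1\subset\inte\B$. So $\eta$ is carried by $[a_2,a_2+e]$ and, by \eqref{sup}, has mass $O(S(f))$.

It is enough to prove each assertion along a subsequence of any given subsequence. With $M=1+N(f)$, we may therefore assume that $\rho/M$ converges weakly to a measure $\rho_*$ of mass at most $1$. Call $c\in\mathcal C$ \emph{negligible} if both $f(c_\eps\pm)$ are $o(M)$.

\smallskip
\noindent\emph{Claim. If $x\ne a$ and all points of $\mathcal C\cap\bigcup_{k\ge1}T^{-k}\{x\}$ are negligible, then $\rho_*\{x\}=0$.}
\smallskip

The sets $F_k=T^{-k}\{x\}$ are finite and do not contain the fixed point $a$. Take a small closed neighborhood $U'$ of $F_{k+1}$. By (C5), every sufficiently small open neighborhood $U$ of $F_k$ satisfies $T_\eps^{-1}U\subset U'$ for small $\eps$. Also $\eta(U)=0$, and only the points $c\in F_{k+1}$ contribute to the sum in \eqref{rho} on $U$. Since $w|f|\le M$,
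\[
\rho(U)\le\theta\rho(U')+CM|U'|+o(M).
\]
Divide by $M$, let $\eps\to0$, and shrink $U'$. This gives $\rho_*(F_k)\le\theta\rho_*(F_{k+1})$. Hence $\rho_*\{x\}\le\theta^k$ for every $k$, which proves the claim.

\smallskip
(a) Suppose that $M/(1+S(f))\to\infty$. For $c\in\mathcal C$ and a small closed interval $J$ centered at $c$,
\[
|f(c_\eps\pm)|\le\|f\|_1/|J|+\rho(J)/\sqrt r .
\]
As $M\to\infty$, it follows that $c$ is negligible if $\rho_*\{c\}=0$. By the claim, each non-negligible point of $\mathcal C$ is then the image of a non-negligible point of $\mathcal C$ under some $T^k$, $k\ge1$. But $\mathcal C$ is finite and has no periodic point by (C4), so all its points are negligible. Taking total masses in \eqref{rho} now gives $N(f)\le\theta N(f)+o(M)$, a contradiction.

\smallskip
(b) By (a), $M$ is bounded. By Helly's theorem on compact subsets of $I\setminus\{a\}$, we may assume that $f1_E\to f_*$ almost everywhere. The bound $|f|\le M/w$ shows that $f1_E$ is bounded in $L^{3/2}$, so the convergence also holds in $L^1$.

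Let $\psi$ be continuous and vanish near $a$. For small $\eps$, both $\psi$ and $\psi\circ T_\eps$ vanish on $\B$, and $\int\psi g\to0$ by \eqref{sup}. Testing the equation against $\psi$ gives, in the limit, $\int\psi f_*=\int(\psi\circ T)f_*$. Thus $f_*\,dx$ is $T$-invariant, and so are its positive and negative parts. Uniqueness of the ACIM gives $f_*=q_*\phi$, where $q_*=\lim q$. This is the first assertion.

Let $x\in H$. By (C2) and the claim, $\rho_*\{x\}=0$. On a small closed interval $J$ centered at $x$, the function $f$ differs from its mean over $J$ by at most $\rho(J)/\sqrt r$, and this mean tends to the mean of $q_*\phi$. Letting $\eps\to0$ and then shrinking $J$, we see that $f\to q_*\phi(x)$ uniformly on the component of $H_0$ near $x$. That component has length $\sim b/|T'(x)|$. Summing over $x\in H$ gives the second assertion.
\end{proof}

\section{The proof of Theorem \ref{t1}}\label{s4}

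\subsection{The value of the $l.h.r.$}

Let $\ell_-=a_\eps-a_1$, $\ell_+=a_2-a_\eps$ and $d=v-a_1$. Both parts of the box are mapped onto $[a_1,v]$, so Taylor's formula and (C5) give
\[
d=|T_\eps'(a_\eps\pm)|\,\ell_\pm-\tfrac12T''(a\pm)\ell_\pm^2+o(\ell_\pm^2).
\]
In particular $\ell_\pm\sim d/s_\pm$. Solving for $\ell_\pm$ and adding, we get $b=d/h_\eps-\chi d^2+o(d^2)$. Since $e=(d-b)^+$ and $pb=|H_1|\sim e/h_0$, it follows that
\begin{equation}\label{p}
e=O(pb),\qquad p\sim\frac ed=\big(1-h_\eps^{-1}+\chi h_0b+o(b)\big)^+ .
\end{equation}
Suppose that $h_0=1$ and that $c_\pm,c_a$ exist. From $v-a_\eps=d-\ell_-\sim d(1-1/s_-)$ we get $b/\eps\to b_*$. Also $(1-h_\eps^{-1})/\eps\to c_-s_-^{-2}-c_+s_+^{-2}$. By \eqref{H0} and \eqref{p}, $\mu(H_0)/\eps\to\beta_0$ and $p/\eps\to\beta_1$.

\subsection{The invariant density}

We prove \eqref{main}. If $e=0$, then $T_\eps|_\B$ has an ACIM by (F1), and it equals $\mu_\eps$ by uniqueness. Both terms in \eqref{main} then vanish. So consider a sequence $\eps\to0$ along which the box leaks.

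Put $y=\mu_\eps(\B)$ and $M=1+N(\phi_\eps)$, which is finite by (F1). Lemma \ref{l2} gives $V(\phi_\eps)=O(M)$. By invariance $\mu_\eps(H_0)=\mu_\eps(H_1)$, so \eqref{H1} yields
\begin{equation}\label{flow}
\mu_\eps(H_0)=py+O(pbM).
\end{equation}
The left side is $O(bM)$ by \eqref{sup}, and therefore $py=O(bM)$. Using $e=O(pb)$ and $y\le1$, we find
\[
S(\phi_\eps)=\sqrt{ey^2/b^2}+\sqrt e\,V(\phi_\eps)=O(\sqrt M)+o(M).
\]
Lemma \ref{l3}(a) now reads $M=O(\sqrt M)+o(M)$. Hence
\begin{equation}\label{bounded}
N(\phi_\eps)+V(\phi_\eps)+S(\phi_\eps)=O(1).
\end{equation}
By Lemma \ref{l3}(b), $\|\phi_\eps1_E-(1-y)\phi\|_1\to0$, and \eqref{flow} becomes
\[
\kappa b(1-y)=py+o(p+b).
\]
Thus $1-y=p/(p+\kappa b)+o(1)=\alpha_\eps+o(1)$, which proves \eqref{main}.

\subsection{The three cases}

Since $\B$ shrinks to $a$, \eqref{main} implies $\mu_\eps-\alpha_\eps\mu-(1-\alpha_\eps)\delta_a\to0$ weakly. In case (I), \eqref{p} gives $p=o(b)$, so $\alpha_\eps\to0$. In case (II), $p\to1-h_0^{-1}>0$, so $\alpha_\eps\to1$ and $\mu_\eps(\B)\to0$, and \eqref{main} gives convergence in $L^1$. In case (III), $\alpha_\eps\to\alpha$ by the definition of the $l.h.r.$ \qed

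\section{The proof of Theorem \ref{t2}}\label{s5}

Under (C7) we have $b\sim b_*\eps$ with $b_*>0$, and $p=O(\eps)$. Hence $\sqrt e=O(b)$ and
\begin{equation}\label{S}
S(f)\le C(\|f\|_1+bV(f)).
\end{equation}
Let $j_1=j,j_2,\dots$ be the alternating sequence of states, and let $G_k\in\{E,\B\}$ be the corresponding sets. Put $\psi=\phi1_E$ if $j=0$, and $\psi=1_\B/b$ if $j=1$. As $\mu(\B)\to0$, we may replace $\nu_j$ by $\psi\,dx$. Fix $u_1,\dots,u_n>0$ and consider the Laplace transforms
\[
\Lambda_k=\int\exp\Big(-\eps\sum_{i\le k}u_i\Time_i^\eps\Big)\psi\,dx,\qquad \Lambda_0\to1,
\]
where the integrand is $0$ if one of the sojourns is infinite.

Let $P_kf=1_{G_k}\LL f$ and $z_k=\exp(\eps u_k)$. Define
\[
f_0=0,\qquad f_1=\eps\sum_{i\ge1}z_1^{-i}P_1^{i-1}\psi,\qquad
f_k=\sum_{i\ge1}z_k^{-i}P_k^if_{k-1}\quad(k\ge2).
\]
For fixed $\eps$ these series converge in $BV$. Indeed, $P_k^if=\LL^i(1_Yf)$ for a finite union of intervals $Y$, and $\var(1_Yf)\le2\var f+C_Y\|f\|_1$. Taking $i$ with $2A\xi^i<1$ in (F1) and iterating shows that the powers of $P_k$ are bounded on $BV$.

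The function $f_k\ge0$ vanishes outside $G_k$, and $f=f_k+f_{k-1}$ satisfies
\begin{equation}\label{res}
z_kf=\LL f+g\quad\text{on }G_k,
\end{equation}
with $g=\eps\psi$ for $k=1$ and $g=0$ otherwise. In all cases $N(g)\to0$ and $V(g)=0$. The integral of $P_k^{i_k}\cdots P_2^{i_2}P_1^{i_1-1}\psi$ over $H_{j_k}$ is the $\psi\,dx$-measure of $\{\Time_1^\eps=i_1,\dots,\Time_k^\eps=i_k\}$. Summing over the indices, and then integrating \eqref{res} over $G_k$, we obtain
\begin{equation}\label{laplace}
\int_{H_{j_k}}f_k=\eps\Lambda_k,\qquad (z_k-1)\int f_k=\eps(\Lambda_{k-1}-\Lambda_k).
\end{equation}
In particular $\|f_k\|_1\le1/u_k$.

By induction on $k$, $N(f_k)+V(f_k)=O(1)$. The step is Lemma \ref{l2} applied to \eqref{res} if $G_k=\B$, and Lemma \ref{l3}(a) together with \eqref{S} if $G_k=E$. So \eqref{H1} in the first case, and Lemma \ref{l3}(b) in the second, turn \eqref{laplace} into
\[
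\Lambda_k=\beta_{j_k}\int f_k+o(1)=\frac{\beta_{j_k}}{u_k}(\Lambda_{k-1}-\Lambda_k)+o(1).
\]
Hence $\Lambda_n\to\prod_{k\le n}\beta_{j_k}/(\beta_{j_k}+u_k)$, the Laplace transform of $(\Time_1,\dots,\Time_n)$ under $\mathbb P^j$. If the rates in the product are positive, this gives convergence in law. The limiting distribution function is continuous, so the convergence is uniform over rectangles. If one of the rates is zero, then $\Lambda_n\to0$. The measure of every bounded rectangle then tends to $0$, which is also its $\mathbb P^j$-probability. \qed

\section{The proof of Theorem \ref{t3}}\label{s6}

Let $\bar X=X-\mu_\eps(X)$, $g=\eps\bar X\phi_\eps$ and $f=\sum_{n\ge0}\LL^ng$. By (F2), $f\in BV$ and
\[
f=\LL f+g,\qquad\int f=0,\qquad \eps D^\eps(X)=2\int Xf+O(\eps).
\]
By \eqref{sup} and \eqref{bounded}, $w\phi_\eps=O(1)$ on $E$ and $\phi_\eps=O(1/b)$ on $\B$. The product rule and \eqref{bounded} therefore give $N(g)=O(\eps)$ and $V(g)=O(\eps/b)=O(1)$.

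Put $R=1+\|f\|_1$ and $y=\int_\B f=-\int_Ef$. For the function $f/R$, Lemma \ref{l2}, Lemma \ref{l3}(a) and \eqref{S} give $V=O(1+N)$, $N=O(1+S)$ and $S=O(1+bV)$. As $b\to0$, all three are bounded. Lemma \ref{l3}(b) and \eqref{sup} then give
\begin{equation}\label{shape}
\|f-y(1_\B/b-\phi)\|_1=o(R),
\end{equation}
and in particular $R\le1+2|y|+o(R)$. Integrating $f=\LL f+g$ over $\B$, and using \eqref{H1} and Lemma \ref{l3}(b), we get
\[
\int_\B\bar X\,d\mu_\eps=\frac1\eps\Big(\int_{H_1}f-\int_{H_0}f\Big)=(\beta_0+\beta_1)y+o(R).
\]
By Theorem \ref{t1}, the left side tends to $\pi_0\pi_1(X(a)-\mu(X))$. Hence $R$ is bounded and
\[
y\to\frac{\pi_0\pi_1}{\beta_0+\beta_1}\,(X(a)-\mu(X)).
\]
Finally, \eqref{shape} gives $\int Xf=y\,(X(a)-\mu(X))+o(1)$, and the theorem follows. \qed

\section{Examples}\label{s7}

The following W-shaped maps show that the curvature term is needed. For $\gamma\in[0,6]$ and $0\le\eps<1/6$, let
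\[
T_\eps(x)=\begin{cases}
1-3x,&0\le x<\frac13,\\[2pt]
\frac12+\eps-(2+\gamma\eps)\,|x-\frac12|-6(x-\frac12)^2,&\frac13\le x\le\frac23,\\[2pt]
3x-2,&\frac23<x\le1 .
\end{cases}
\]
Here $a=\frac12$. Under $T$ we have $\frac13,\frac23\mapsto0\mapsto1\mapsto1$, so (C2) and (C4) hold.

We check uniqueness, mixing and (C3). An open interval $J$ with at most one critical point contains an interval of length $|J|/2$ within one branch, whose image has length at least $|J|+|J|^2/4$. This growth cannot continue forever. So some image of $J$ contains an interval with two interior critical points, and hence the domain of a middle branch. The next three images contain $(\eps,\frac12)$, $(0,1-3\eps)$ and $(0,1)$. By (F1), an invariant density of any iterate is bounded away from zero on some interval, and therefore on $I$. This gives (C3). It also gives uniqueness for every iterate, since the positive part of a difference of invariant densities is invariant. Mixing follows from (F2). Thus (C0)--(C6) hold.

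We have $h_\eps=1+\gamma\eps/2$, $c_-=-c_+=\gamma$, $b_*=2$ and $\chi=3/2$, so
\[
l.h.r.=\frac{\gamma+6}{4\kappa}.
\]
This can also be checked by hand. The box is $[\frac12-t,\frac12+t]$, where $\eps=t+\gamma\eps t+6t^2$, and $|H_1|\sim e=\eps-t\sim(\gamma+6)\eps^2$.

For $\gamma>0$ the formula of \cite[Theorem 1 (III)]{BK} gives $\gamma/(4\kappa)$ instead. For $\gamma=0$ we have $h_\eps=1$ for all $\eps$, so \cite[Theorem 1 (I)]{BK} would give the limit $\delta_a$. In fact the box leaks, and $\mu$ has weight $3/(3+2\kappa)>0$ in the limit.

\section{Conclusions and questions}\label{s8}

The three theorems come from Lemmas \ref{l2} and \ref{l3}, applied to the invariance equation, to a resolvent equation and to the Poisson equation. Mixing is used only for Theorem \ref{t3}, and \eqref{main} requires no relation between $\eps$ and the sizes of the holes. We have not treated the extension to several turning points in the appendix of \cite{BK}, nor the periodic critical orbits about which that paper asks.

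\begin{question}
If the turning point is periodic rather than fixed, does a weight vanishing on a cycle of boxes lead to an analogue of \eqref{main}?
\end{question}

\end{document}
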